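\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ts}{\overline{\mathcal{T}}}
\newcommand{\Gs}{\overline{\mathcal{G}}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Secure Computation with Groupwise Keys:\\ Feasibility, Zero Error, and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $K$ users sends one message to a server, which must compute a function of their inputs. Prescribed groups of users share independent keys, and the server may collude with any set of users in a prescribed family. Zhao and Sun determined when the sum can be computed with perfect security in this model. First, we determine when \emph{every} function can be computed with perfect security and arbitrarily small error. For $K\geq 3$, this is possible if and only if no three colluding sets cover all users and, for any two colluding sets, the remaining users are connected by keys that are each hidden from at least one of the two. With up to $T$ colluding users, the condition is $K>3T$ and connectivity $2T+1$ for pairwise keys on a graph, and $K>3T$ and $2\leq G\leq K-T$ for symmetric keys of group size $G$. Next, we remove the error for a class of key patterns that includes all feasible symmetric ones with $G>T$. Finally, we consider any pattern that supports the sum but violates the condition, such as three users with one colluder. There, an explicit feasible function of $n$-bit inputs requires communication rate $\Omega(2^n)$, no computable function bounds the rates of the feasible functions, and feasibility is undecidable.
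\end{abstract}

\section{Introduction}

In the secure summation problem of Zhao and Sun \cite{ZS}, each of $K$ users sends a single message to a server. The server must learn the sum of the inputs and nothing more, even if it colludes with some users. The users are protected by \emph{groupwise keys}: independent random strings, each known to one group of users. Such keys can be produced by ordinary key agreement, so no trusted dealer is needed. Zhao and Sun showed that the sum is feasible exactly when the key hypergraph stays connected after any colluding set and its keys are removed. Later work has determined the cost of summation with dropouts, key distribution, and interaction \cite{Wan,Yi,Sun}.

A server often needs something other than a sum, such as a maximum, a median, or the outcome of a vote. This paper asks which key patterns and colluding sets allow \emph{every} function to be computed with perfect security. One kind of leakage is unavoidable. Colluding users can recompute their messages for any inputs they like, so they learn the \emph{residual function}, which is the function with the honest inputs fixed. As is standard \cite{NIMPC}, we require that they learn nothing else. For the sum, this is the security constraint of \cite{ZS}.

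Theorem \ref{thm:feasible} answers the question for all key hypergraphs and all colluding families that are closed under taking subsets. Table \ref{tab} shows two special cases. For pairwise keys, the condition coincides with Dolev's condition for Byzantine agreement \cite{Dolev}, although our users follow the protocol and never interact. One test function decides the matter: if the server can securely learn whether a sum of integers from $\{0,1,2\}$ is at least $2$, then it can securely compute anything.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Keys & The sum \cite{ZS} & Every function (this work)\\ \hline
All groups of size $G$ & $2\leq G\leq K-T$ & $2\leq G\leq K-T$ and $K>3T$\\
Edges of a graph & $(T+1)$-connected & $(2T+1)$-connected and $K>3T$
\end{tabular}
\caption{Feasibility with perfect security against up to $T$ colluding users.}
\label{tab}
\end{table}

The schemes of Theorem \ref{thm:feasible} have zero leakage and arbitrarily small error. Theorem \ref{thm:zero} removes the error when the keys are rich enough. For symmetric keys it suffices that $G>T$.

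Theorem \ref{thm:beyond} treats every pattern that supports the sum but not all functions. For such a pattern, the functions that remain feasible have no algorithmic description, and their communication rates exceed every computable bound. An explicit function already needs a rate exponential in its input length. These lower bounds allow keys of any size and coding over arbitrarily long blocks.

The two extremes of the problem were known. With one common key and no collusion, every function is feasible \cite{FKN,IK97}. In that setting, Ball, Podolskii, and Prior \cite{BPP} recently showed that $n^{O(\log n)}$ bits suffice for any Boolean function of $n$ bits, and the known lower bounds are quadratic \cite{HW}. With arbitrarily correlated keys from a dealer, every function is feasible against any collusion, at a cost polynomial in the size of its table \cite{NIMPC}. Exponential lower bounds are known in the dealer model when the function itself is secret \cite{YO}, whereas our functions are public.

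Between these extremes, general constructions without a dealer have been obtained from obfuscation, with computational security \cite{HIJKSY,BF}. The closest information theoretic work is on additive randomized encodings, where the server sees only a sum of independently encoded inputs. Halevi, Ishai, Kushilevitz, and Rabin \cite{HIKR} showed that a capped sum has no perfect encoding of this form, and our test function is adapted from theirs. Bitansky, Erabelli, Garg, and Ishai \cite{BEGI} gave statistically secure encodings of all functions without collusion. Our converse covers arbitrary uses of the keys.

Several ideas in the proofs are borrowed. The converse is an algebraic form of the covering argument of Fischer, Lynch, and Merritt \cite{FLM}, with a trace identity that leads back from the cover to the original network. The first step of the achievability combines the dealer scheme of \cite{NIMPC}, degree three encodings \cite{IK00,IK02}, and computation on replicated keys \cite{CDI}. The second step, which emulates replicated keys without interaction, is what yields the exact condition. Theorem \ref{thm:beyond} uses Kilian's randomization of a group product \cite{Kilian}. It also follows the idea, known from nonlocal games \cite{Slofstra}, of forcing large dimension through a group presentation with a distinguished involution.

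\bigskip
{\em Notation: We write $[K]=\{1,\dots,K\}$, $\cA^c=[K]\setminus\cA$, and $X_{\cA}=(X_k)_{k\in\cA}$. A set meets another if they intersect, and avoids it otherwise. Logarithms are to base $2$.}

\section{Problem Statement}

There are $K\geq3$ users and a public function $f$ on a product of finite sets $\cW_1\times\cdots\times\cW_K$. User $k$ holds $w_k\in\cW_k$.

\subsection{Keys and Colluding Users}

A \emph{pattern} consists of two families $\Gs$ and $\Ts$ of subsets of $[K]$. Each \emph{key group} $\cG\in\Gs$ shares a key $S_{\cG}$. The keys are independent finite random variables, independent of the inputs, and the designer chooses their distributions. User $k$ holds $Z_k=(S_{\cG})_{\cG\ni k}$. The family $\Ts$ of \emph{colluding sets} contains $\emptyset$ and is closed under taking subsets. As in \cite{ZS}, each colluding set has at most $K-2$ users.

User $k$ sends a binary string $X_k$ of fixed length, computed from $w_k$, $Z_k$, and private randomness. The server applies a decoder $D$. The scheme has error at most $\varepsilon$ if
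\begin{equation}
\mbox{[Correctness]}\qquad \Pr\left(D(X_{[K]})\neq f(w)\right)\leq\varepsilon\quad\mbox{for every input } w.
\end{equation}
For $\cT\in\Ts$, let $\cU=\cT^c$ be the set of honest users. The residual function $f(w_{\cU},\cdot)$ maps $w_{\cT}$ to $f(w_{\cU},w_{\cT})$. The scheme is \emph{secure} if, for every $\cT\in\Ts$,
\begin{equation}\label{sec}
\mbox{[Security]}\qquad \mbox{the law of $(X_{\cU},Z_{\cT})$ depends on $w_{\cU}$ only through $f(w_{\cU},\cdot)$.}
\end{equation}
For independent uniform inputs $W_k$, this is equivalent to
\[
I\left(W_{[K]};X_{[K]}\,\middle|\,f(W_{\cU},\cdot),W_{\cT},Z_{\cT}\right)=0.
\]

\subsection{Feasibility and Rate}

The function $f$ is \emph{feasible} if for every $\varepsilon>0$ it has a secure scheme with error at most $\varepsilon$. It is \emph{zero-error feasible} if it has a secure scheme with no error.

Let $f^L$ be the function that evaluates $f$ on $L$ separate instances. Let $B_L$ be the least total message length of a secure scheme for $f^L$ with error at most $1/4$. The optimal communication \emph{rate} is $R(f)=\liminf_{L\to\infty}B_L/L$. It is finite when $f$ is zero-error feasible, since the scheme can be repeated with independent keys.

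\section{Results}

The condition of \cite{ZS} for the sum reads as follows.
\begin{itemize}
\item[(C0)] For every $\cT\in\Ts$ and every partition of $\cT^c$ into nonempty sets $\cA,\cB$, some key group meets both $\cA$ and $\cB$ and avoids $\cT$.
\end{itemize}

\subsection{Arbitrary Functions: Feasibility Condition}

Consider the following two conditions.
\begin{itemize}
\item[(C1)] For all $\cT_1,\cT_2,\cT_3\in\Ts$, we have $\cT_1\cup\cT_2\cup\cT_3\neq[K]$.
\item[(C2)] For all $\cT_1,\cT_2\in\Ts$ and every partition of $(\cT_1\cup\cT_2)^c$ into nonempty sets $\cA,\cB$, some key group meets both $\cA$ and $\cB$ and avoids at least one of $\cT_1,\cT_2$.
\end{itemize}
The colluding sets need not be distinct, so (C2) implies (C0). Condition (C1) is known in multiparty computation as $Q^{(3)}$ \cite{HM}. Define the test function $f_0:\{0,1,2\}^K\to\{0,1\}$ by $f_0(w)=1$ if and only if $w_1+\cdots+w_K\geq2$.

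\begin{theorem}\label{thm:feasible}
For any pattern $(\Gs,\Ts)$, the following are equivalent.
\begin{enumerate}
\item Every function is feasible.
\item The function $f_0$ has a secure scheme with error less than $1/2$.
\item Conditions (C1) and (C2) hold.
\end{enumerate}
In this case messages of $O(\log(1/\varepsilon))$ bits suffice, with a constant that depends on the function and the pattern.
\end{theorem}

When a condition fails, the users can be arranged in a ring of blocks in which only neighbors share useful keys. The probability of any messages is then the trace of a product of matrices. Security gives identities between partial products, and these force two inputs with different outputs to have the same trace. When both conditions hold, (C1) lets users with replicated keys do the work of a dealer, and (C2) lets the available keys stand in for replicated ones. Section \ref{sec:feasible} contains the proof.

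\begin{corollary}\label{cor}
Let $\Ts$ consist of all sets of at most $T$ users. If $\Gs$ consists of all groups of size $G$, then every function is feasible if and only if $K>3T$ and $2\leq G\leq K-T$. If $\Gs$ is the edge set of a graph, then every function is feasible if and only if $K>3T$ and the graph is $(2T+1)$-connected.
\end{corollary}

Indeed, (C1) says $K>3T$. For symmetric keys, (C0) forces $2\leq G\leq K-T$. In that range, any two users outside $\cT_1$ lie in a key group that avoids $\cT_1$, which gives (C2). For a graph, an edge between $\cA$ and $\cB$ avoids both colluding sets, so (C2) says that deleting at most $2T$ vertices leaves a connected graph.

\subsection{Arbitrary Functions: Zero Error}

\begin{theorem}\label{thm:zero}
Suppose that (C1) holds and that for every $\cT\in\Ts$,
\begin{itemize}
\item[(Z1)] some key group avoids $\cT$ and is not itself a colluding set, and
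\item[(Z2)] any two users outside $\cT$ lie in a key group that avoids $\cT$.
\end{itemize}
Then every function is zero-error feasible. In particular, for symmetric keys with $G>T$, every function is zero-error feasible if and only if $K>3T$ and $2\leq G\leq K-T$.
\end{theorem}

A key group that is not a colluding set always has an honest member. That member can restrict the other users to the true value of the key, so nothing has to be guessed. Section \ref{sec:zero} contains the proof.

\subsection{Beyond the Condition: Rate and Undecidability}

\begin{theorem}\label{thm:beyond}
Fix a pattern that satisfies (C0) but violates (C1) or (C2).
\begin{enumerate}
\item For every $n\geq3$, there is an explicit zero-error feasible function $f$ with all $|\cW_k|\leq2^n$ and $R(f)\geq2^{n-3}-1/2$.
\item There is no computable function $\beta$ such that $R(f)\leq\beta(\max_k|\cW_k|)$ for all zero-error feasible $f$.
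\item No algorithm decides from the table of $f$ whether $f$ is feasible. The same holds for zero-error feasibility.
\end{enumerate}
\end{theorem}

The smallest case has $K=3$, $T=1$, and all possible keys. The matrix identities of the converse can be made to encode any finite group presentation. A scheme with short messages then yields a representation of small dimension, while a finite quotient of the group yields a scheme. Section \ref{sec:beyond} contains the proof.

\section{Proof of Theorem \ref{thm:feasible}}\label{sec:feasible}

Statement 1 clearly implies statement 2. The converse shows that 2 implies 3, and the achievability shows that 3 implies 1.

\subsection{Converse}\label{sec:ring}

Suppose that (C1) or (C2) fails. We split the users into cyclically ordered \emph{blocks} and a leftover set $\cO$. We also declare some keys \emph{frozen}, and choose users $u_1,\dots,u_r$ and colluding sets $\cC_1,\dots,\cC_r$, with indices taken modulo $r$.

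\emph{If (C1) fails.} Since $K\geq3$ and $\Ts$ is closed under subsets, $[K]$ can be partitioned into three nonempty colluding sets $\cP_1,\cP_2,\cP_3$. These are the blocks, and $\cO=\emptyset$. A key is frozen if its group meets all three blocks. Take $r=3$, any $u_i\in\cP_i$, and $\cC_i=\cP_{i+2}$.

\emph{If (C2) fails} for $\cT_1,\cT_2,\cA,\cB$. The blocks are $\cA$, $\cT_2\setminus\cT_1$, $\cB$, $\cT_1\setminus\cT_2$, in this order, and $\cO=\cT_1\cap\cT_2$. The second and fourth blocks may be empty. A key is frozen if its group meets both $\cT_1$ and $\cT_2$. By assumption, this includes every key whose group meets both $\cA$ and $\cB$. Take $r=2$, any $u_1\in\cA$ and $u_2\in\cB$, and $\cC_i=\cT_i$.

In both cases the following hold.
\begin{itemize}
\item[(R1)] Users in $\cO$ hold only frozen keys. The group of any other key lies within one block or within two adjacent blocks.
\item[(R2)] The set $\cC_i^c$ is the union of the consecutive blocks from that of $u_i$ to that of $u_{i+1}$. The set $\cC_i$ consists of $\cO$ and the one remaining block, and it knows all frozen keys.
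\end{itemize}

Suppose that all input alphabets contain a set $\Sigma$ with a distinguished symbol $o$. We say that $f$ \emph{respects} the relation $(a,b)\approx(c,d)$ if, for every $i$, the following two inputs of $\cC_i^c$ have the same residual function. In the first, $(u_i,u_{i+1})$ hold $(a,b)$. In the second, they hold $(c,d)$. In both, all other users of $\cC_i^c$ hold $o$.

Let $w^a$ be the input in which $u_1$ holds $a$ and everyone else holds $o$. By (R1), given the value $s$ of the frozen keys, $X_{\cO}$ is independent of $X_{\cO^c}$, and its law under $w^a$ does not depend on $a$.

\begin{lemma}\label{lem:ring}
Suppose that $f$ respects $(a,o)\approx(o,a)$ for all $a\in\Sigma$, and take any secure scheme for $f$. For every possible value $s$ of the frozen keys and every value $m$ of $X_{\cO^c}$, there are square matrices $(M_a)_{a\in\Sigma}$ such that
\begin{align}
\tr M_a&=\Pr\left(X_{\cO^c}=m\mid s\right)&&\mbox{under the input }w^a,\label{trace}\\
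M_aM_b&=M_cM_d&&\mbox{whenever $f$ respects }(a,b)\approx(c,d).\label{rel}
\end{align}
Moreover, $M_o$ is a product of three matrices of Frobenius norm at most $1$.
\end{lemma}

\begin{proof}
Let \emph{link} $j$ be the tuple of unfrozen keys whose groups meet both block $j$ and block $j+1$, and let $p_j$ be its law. An empty link has a single value. Fix an input. For block $j$, define a matrix indexed by the possible values of its two links:
\[
F_j[x,y]=\sqrt{p_{j-1}(x)\,p_j(y)}\;\Pr\left(\mbox{block $j$ sends its part of }m\mid s,\ \mbox{link } j-1=x,\ \mbox{link } j=y\right).
\]
This matrix depends only on the inputs in block $j$, and its Frobenius norm is at most $1$.

The links are independent of each other and of $s$. By (R1), the messages of different blocks are independent given $s$ and the links. Hence the trace of the product $F_1F_2\cdots$ over all blocks is $\Pr(X_{\cO^c}=m\mid s)$. Let $M_a$ be this product under $w^a$. This proves (\ref{trace}). It also proves the last claim, after merging two factors if there are four blocks.

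Now multiply only the matrices of the blocks in $\cC_i^c$, in cyclic order. Up to a factor that does not depend on the inputs, entry $[x,y]$ of this product is the probability, given $s$, that these blocks send their part of $m$ and that the two outer links equal $x$ and $y$. By (R2), $s$ and the outer links are part of $Z_{\cC_i}$. So by (\ref{sec}), this partial product is unchanged when a respected relation is applied at $(u_i,u_{i+1})$.

Applying $(a,o)\approx(o,a)$ for $i=1,\dots,r-1$ shows that $M_a$ is also the product in which $u_r$ holds $a$ and everyone else holds $o$. Write the first factor of $M_aM_b$ in this form. Then $M_aM_b$ contains the partial product for $i=r$, with $a$ at $u_r$ and $b$ at $u_1$. Replacing $(a,b)$ by $(c,d)$ there gives $M_cM_d$.
\end{proof}

Apply the lemma to $f_0$, with $\Sigma=\{0,1,2\}$ and $o=0$. This function respects $(a,b)\approx(c,d)$ whenever $\min(a+b,2)=\min(c+d,2)$. Thus $M_1^2=M_2^2=M_2M_1$, and so
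\begin{equation}
M_1^j=M_2^2M_1^{j-2}=M_2^j\qquad\mbox{for all }j\geq2.
\end{equation}
By interpolation, choose a polynomial $q$ with $q(\lambda)=1/\lambda$ at every nonzero eigenvalue of $M_1$ or $M_2$. Then
\begin{equation}
\tr M_1=\tr\left(M_1^2\,q(M_1)\right)=\tr\left(M_2^2\,q(M_2)\right)=\tr M_2.
\end{equation}
This holds for all $s$ and $m$. By (\ref{trace}), the messages have the same law under $w^1$ and $w^2$. Since $f_0(w^1)=0$ and $f_0(w^2)=1$, the error is at least $1/2$.

\subsection{Achievability}

We first give a scheme for \emph{complement keys}, where for each $\cT\in\Ts$ the users outside $\cT$ share a key $\kappa_{\cT}$. We then emulate these keys with the keys that are available. An example shows the idea of the second step.

\subsubsection{Example: $K=4$}

Let $\Ts=\{\emptyset,\{2\},\{4\}\}$, and take the key groups $\{1,2\},\{2,3\},\{3,4\},\{1,4\}$. The sum is feasible, but (C2) fails with $\cA=\{1\}$ and $\cB=\{3\}$. Adding the key group $\{1,2,3\}$ restores (C2).

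To emulate $\kappa_{\{2\}}$, each User $k\in\{1,3,4\}$ makes a guess $\kappa_k$ and computes its message with that guess. The messages are placed in separate coordinates and sent through secure summation. A user contributes uniform noise instead unless its guess equals a designated part of each of the keys $S_{\{1,4\}},S_{\{3,4\}}$ that it holds. If Users $1,3,4$ are honest, then either all guesses agree or the honest sum is noise.

If User $4$ colludes, Users $1$ and $3$ may pass this test with different guesses. So they also add $H\kappa_1$ and $H\kappa_3$, where $H$ is a random binary matrix taken from $S_{\{1,2,3\}}$. User $4$ does not know $H$, so different guesses again give noise. User $2$ does know $H$. But when User $2$ colludes, the first test already forces equal guesses, and the two terms cancel.

\subsubsection{Three Known Tools}

\begin{lemma}[Secure summation \cite{ZS}]\label{lem:sum}
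Assume (C0). Fresh key symbols provide masks $N_k\in\F^n$ with $\sum_kN_k=0$ such that, for every $\cT\in\Ts$ and given $Z_{\cT}$, the honest masks are uniform subject to their sum.
\end{lemma}

\begin{proof}
Each key holds a uniform zero-sum family of vectors indexed by its group, and $N_k$ is the sum of the vectors indexed by $k$. By (C0), the zero-sum families on the groups that avoid $\cT$ span all zero-sum families on $\cT^c$.
\end{proof}

Suppose that User $k$ sends $Y_k+N_k$, where the $Y_k$ do not involve these fresh symbols. Then the server obtains $\sum_kY_k$, and the honest messages can be generated from $Z_{\cT}$ and $\sum_{k\notin\cT}Y_k$. We say that the $Y_k$ are \emph{summed securely}.

\begin{lemma}[Scheme with a dealer \cite{NIMPC}]\label{lem:dealer}
For every $f$ there are a uniform variable $\omega$ on a finite set and binary strings $\mu_k(x,\omega)$, $x\in\cW_k$, with the following properties. The strings $(\mu_k(w_k,\omega))_{k\in[K]}$ always determine $f(w)$. For every $\cT\neq[K]$ and $\cU=\cT^c$, the joint law of $(\mu_k(w_k,\omega))_{k\in\cU}$ and the tables $(\mu_k(\cdot,\omega))_{k\in\cT}$ depends only on $f(w_{\cU},\cdot)$.
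\end{lemma}

\begin{proof}
We recall the construction. For each point $a$ of the domain, draw binary vectors $(v^a_{k,x})_{k\in[K],x\in\cW_k}$ of length $\sum_k|\cW_k|$, uniformly among the families whose only nontrivial linear relation is $\sum_kv^a_{k,a_k}=0$. Put the points in a uniformly random order, and let $\mu_k(x,\omega)$ list the pairs $(f(a),v^a_{k,x})$ in this order. The sum $\sum_kv^a_{k,w_k}$ vanishes exactly when $a=w$, which gives $f(w)$.

If $a_{\cU}\neq w_{\cU}$, the visible vectors of entry $a$ form a uniformly random linearly independent family. If $a_{\cU}=w_{\cU}$, they are uniform subject to having one relation, which is specified by $a_{\cT}$, and the label is $f(w_{\cU},a_{\cT})$. The labels of the entries of the first kind are the remaining values of $f$, counted with multiplicity. So the law of the randomly ordered list depends only on $f(w_{\cU},\cdot)$.
\end{proof}

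\begin{lemma}[Degree three encoding \cite{IK02}]\label{lem:cubic}
For every function $C$ on bit strings $\xi$ of a fixed length, there is a vector $\hat C(\xi,\eta)$ of polynomials over $\F$ of total degree at most $3$ with the following properties. The value $\hat C(\xi,\eta)$ always determines $C(\xi)$. For a uniform bit string $\eta$, its law depends only on $C(\xi)$.
\end{lemma}

\subsubsection{Complement Keys}

\begin{lemma}\label{lem:ideal}
Under (C1), every $f$ has a secure zero-error scheme with complement keys, in which each $\kappa_{\cT}$ is uniform on a finite set $\cK_{\cT}$ and no private randomness is used.
\end{lemma}

\begin{proof}
Identify each $\cW_k$, and the range of $\omega$ in Lemma \ref{lem:dealer}, with a cyclic group. Let $\omega$ be a sum of uniform contributions, one from each key. Give User $k$ a shift $\sigma_k\in\cW_k$ and pads $(\pi_k(j))_{j\in\cW_k}$ of the same length as $\mu_k$. Each of these is a sum of uniform contributions, one from each key that User $k$ holds. All contributions are independent.

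Let $\xi$ be the concatenation of the binary descriptions of these contributions. Define encrypted tables $C(\xi)=(C_k)_{k\in[K]}$ by
\begin{equation}
C_k(j)=\mu_k(j-\sigma_k,\omega)+\pi_k(j),\qquad j\in\cW_k,
\end{equation}
and extend $C$ arbitrarily to strings that are not valid descriptions. Take $\hat C$ from Lemma \ref{lem:cubic}, and let $\eta$ be a sum of further uniform contributions, one from each key.

After expanding this sum, every monomial of $\hat C$ involves at most three keys. By (C1), some user holds all three. Assigning each monomial to such a user gives $\hat C=\sum_kV_k$, where $V_k$ is a function of $Z_k$. The users sum the $V_k$ securely, which is possible because complement keys satisfy (C0). User $k$ also sends $j_k=w_k+\sigma_k$ and $\pi_k(j_k)$. The server recovers $C$, then each $\mu_k(w_k,\omega)=C_k(j_k)+\pi_k(j_k)$, and then $f(w)$.

For security, fix $\cT\in\Ts$ and condition on $Z_{\cT}$. The key $\kappa_{\cT}$ is hidden. Hence $\omega$, $\eta$, and $(\sigma_k,\pi_k)_{k\in\cU}$ are independent and uniform. The secure sum reveals only $\hat C$, because $Z_{\cT}$ determines $V_{\cT}$. By Lemma \ref{lem:cubic}, $\hat C$ can in turn be generated from $C$.

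For honest $k$ and given $\omega$, the triple $(C_k,j_k,\pi_k(j_k))$ is uniform subject to $C_k(j_k)+\pi_k(j_k)=\mu_k(w_k,\omega)$, independently over $k$. For $k\in\cT$, the table $C_k$ is determined by $Z_{\cT}$ and $\mu_k(\cdot,\omega)$. So the honest messages can be generated from $Z_{\cT}$ and the variables in Lemma \ref{lem:dealer}, and (\ref{sec}) follows.
\end{proof}

Write $X_k^*$ for the messages of this scheme. A colluding set $\cT_0$ holds $\kappa_{\cT}$ exactly when $\cT_0\not\subseteq\cT$. We call these keys \emph{exposed} to $\cT_0$. Security then says the following.
\begin{itemize}
\item[$(*)$] If the exposed keys are fixed arbitrarily and the other keys are independent and uniform, then the law of the honest messages $X^*_k$ depends only on the residual function.
\end{itemize}

\subsubsection{General Proof for Arbitrary Patterns}

Assume (C1) and (C2). View each $\cK_{\cT}$ as a subset of $\F^{\ell}$. Divide the coordinates of $\F^n$ into one slot for each message $X_k^*$ and $\tau$ check coordinates, where $\tau$ is chosen below. Let $\iota_k$ place a message in slot $k$, with zeros elsewhere.

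The scheme consists of independent \emph{trials}. In one trial, the key $S_{\cG}$ contains the following independent uniform variables:
\begin{itemize}
\item an element $c_{\cG,\cT}\in\cK_{\cT}$ for each $\cT\in\Ts$ that $\cG$ avoids;
\item a matrix $H_{\cG,\cT,\{a,b\}}\in\F^{n\times\ell}$ for each $\cT\in\Ts$ and each pair of distinct users $a,b\in\cG\setminus\cT$.
\end{itemize}
For each $\cT\not\ni k$, User $k$ privately draws a uniform guess $\kappa_{\cT,k}\in\cK_{\cT}$. It is \emph{active} if $\kappa_{\cT,k}=c_{\cG,\cT}$ for all elements $c_{\cG,\cT}$ that it holds. An active user computes $X_k^*$ from $w_k$ and its guesses, and sets
\begin{equation}\label{Y}
Y_k=\iota_k(X_k^*)+\sum_{\cG\ni k}\ \sum_{\cT\not\ni k}\ \sum_{b\in\cG\setminus(\cT\cup\{k\})}H_{\cG,\cT,\{k,b\}}\,\kappa_{\cT,k}.
\end{equation}
An inactive user privately draws $Y_k$ uniformly. The $Y_k$ are summed securely.

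\emph{Security.} Fix $\cT_0\in\Ts$, and let $\cU=\cT_0^c$ and $Y=\sum_{k\in\cU}Y_k$. It suffices to show that, given $Z_{\cT_0}$, the law of $Y$ depends only on the residual function. Call the trial \emph{coherent} if
\begin{itemize}
\item[(i)] all users in $\cU$ are active, and
\item[(ii)] $\kappa_{\cT,a}=\kappa_{\cT,b}$ whenever $\cT\in\Ts$ and $a,b\in\cG\setminus\cT$ for a key group $\cG$ that avoids $\cT_0$.
\end{itemize}
This event depends only on the guesses and the elements $c_{\cG,\cT}$. In particular, it does not depend on the inputs.

Condition on these variables and on $Z_{\cT_0}$. If (i) fails, then $Y$ is uniform. If (i) holds and (ii) fails, then $Y$ contains a term $H(\kappa_{\cT,a}+\kappa_{\cT,b})$ in which the vector is nonzero. The matrix $H$ is hidden from $\cT_0$ and appears nowhere else, so $Y$ is again uniform.

Suppose that the trial is coherent. We claim that for each $\cT$, all users in $\cU\setminus\cT$ have the same guess. This set is nonempty by (C1). If the claim fails, split the set into the users $\cA$ with one particular guess and the rest $\cB$. By (C2), some key group $\cG$ contains users $a\in\cA$ and $b\in\cB$ and avoids $\cT$ or $\cT_0$. In the first case, both guesses equal $c_{\cG,\cT}$ by (i). In the second case, they agree by (ii). Either case is a contradiction.

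Denote the common guess by $\kappa_{\cT}$. The terms of (\ref{Y}) that belong to a pair of honest users now cancel. Each remaining term has $b\in\cT_0\setminus\cT$, so its matrix is part of $Z_{\cT_0}$ and its key $\kappa_{\cT}$ is exposed. Therefore
\begin{equation}\label{Yc}
Y=\sum_{k\in\cU}\iota_k(X_k^*)+\left(\mbox{a function of $Z_{\cT_0}$ and the exposed keys}\right).
\end{equation}

It remains to find the law of the common guesses given $Z_{\cT_0}$ and coherence. Coherence is an intersection of events, one for each $\cT$, and these events involve disjoint sets of independent variables. So the $\kappa_{\cT}$ are conditionally independent. If $\kappa_{\cT}$ is not exposed, then $\cT_0\subseteq\cT$, and no element $c_{\cG,\cT}$ is part of $Z_{\cT_0}$. The event for $\cT$ is invariant under permutations of $\cK_{\cT}$, so this $\kappa_{\cT}$ is conditionally uniform.

By $(*)$ and (\ref{Yc}), the law of $Y$ in a coherent trial depends only on the residual function. This proves (\ref{sec}) for one trial, and hence for any number of independent trials.

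\emph{Correctness.} Apply the same analysis with $\cT_0=\emptyset$. A trial is coherent with a probability $p>0$ that depends on neither the inputs nor $\tau$. In that case the server obtains $\sum_k\iota_k(X_k^*)$. Otherwise it obtains a uniform vector.

Choose $\tau$ with $2^{-\tau}\leq p/2$. The server decodes every trial whose check coordinates are zero and takes a majority vote. Each trial gives a correct vote with probability at least $p$ and a wrong vote with probability at most $p/2$. By Hoeffding's inequality, $N$ trials give error at most $\exp(-Np^2/8)$. Thus $O(\log(1/\varepsilon))$ trials suffice, and the proof of Theorem \ref{thm:feasible} is complete.

\section{Proof of Theorem \ref{thm:zero}}\label{sec:zero}

We again emulate the scheme of Lemma \ref{lem:ideal}. Each user now prepares an encrypted message for every possible value of its keys, and the true key holders open the right one.

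Identify each $\cK_{\cT}$ with a cyclic group. For each $\cT\in\Ts$, choose a key group $\cG_{\cT}$ as in (Z1), and put $\kappa_{\cT}$ in its key. For User $k$, let
\[
I_k=\{(\cT,i):k\notin\cT,\ i\in\cG_{\cT}\},\qquad J_k=\prod_{(\cT,i)\in I_k}\cK_{\cT}.
\]
We call $i$ the \emph{owner} of the coordinate $\alpha=(\cT,i)$. For each such coordinate, Users $k$ and $i$ share a shift $\sigma_{k,\alpha}\in\cK_{\cT}$ and pads $(\pi_{k,\alpha}(j))_{j\in J_k}$ of the same length as $X_k^*$. These are sums of fresh uniform contributions from all keys that both users hold. By (Z2), they are uniform given the keys of any colluding set that contains neither user.

Call $j\in J_k$ \emph{consistent} if, for each $\cT\not\ni k$, the value $j_{(\cT,i)}-\sigma_{k,(\cT,i)}$ is the same for all $i\in\cG_{\cT}$. For consistent $j$, let $x_k(j)$ be the message of Lemma \ref{lem:ideal} computed from $w_k$ with these values as keys. Otherwise let $x_k(j)=0$. User $k$ sends the table
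\begin{equation}
E_k(j)=x_k(j)+\sum_{\alpha\in I_k}\pi_{k,\alpha}(j),\qquad j\in J_k.
\end{equation}
The owner of $\alpha=(\cT,i)$ sends $j^k_\alpha=\kappa_{\cT}+\sigma_{k,\alpha}$, together with the pads $\pi_{k,\alpha}(j)$ for all $j$ with $j_\alpha=j^k_\alpha$. The server decrypts $x_k(j^k)=X_k^*$ for every $k$, so there is no error.

For security, fix $\cT_0\in\Ts$ and reveal all exposed keys to it. The variable $Z_{\cT_0}$ contains no other $\kappa_{\cT}$, because $\cG_{\cT}$ avoids $\cT$. If $k\in\cT_0$, every key involved in $I_k$ is exposed. So the data sent by the owners of its coordinates is already known to $\cT_0$.

Now let $k$ be honest. A coordinate of $j^k$ with a colluding owner is known to $\cT_0$, as are its pads. The coordinates with honest owners, and the pads released for them, are uniform and independent of all $\kappa_{\cT}$. Consider an entry $E_k(j)$.
\begin{itemize}
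\item If $j$ differs from $j^k$ in a coordinate with an honest owner, the entry is masked by a pad that is never released and is used nowhere else. It is uniform and independent of the rest of the view.
\item Otherwise, all its pads are known or released. By (Z1), every $\cG_{\cT}$ has an honest member, so $j$ is consistent only if $j=j^k$. The entry decrypts to $X_k^*$ if $j=j^k$, and to $0$ otherwise.
\end{itemize}
Thus the honest messages can be generated from $Z_{\cT_0}$, the exposed keys, and the honest $X_k^*$. Security follows from $(*)$.

For symmetric keys, (Z1) and (Z2) hold when $G>T$ and $2\leq G\leq K-T$. The necessity in the last statement of the theorem follows from Corollary \ref{cor}.

\section{Proof of Theorem \ref{thm:beyond}}\label{sec:beyond}

Fix the users $u_i$ and colluding sets $\cC_i$ of Section \ref{sec:ring}. In this section, a \emph{presentation} is a finite set $\Sigma$ with distinguished symbols $o$ and $h$, together with a list of relations $ab=cd$ among its symbols. The list must contain $hh=oo$ and, for each symbol $a$, the relation $ao=oa$ and a relation $aa'=oo$ for some symbol $a'$.

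Let $\Gamma$ be the group defined by these relations and $o=1$. Let $\delta$ be the least dimension of a complex representation of $\Gamma$ in which $h$ does not act as the identity, with $\delta=\infty$ if no finite dimension works. A function $f$ is \emph{compatible} with the presentation if it respects $(a,b)\approx(c,d)$ for every listed relation and $f(w^h)\neq f(w^o)$.

\subsection{Converse: Short Messages Give a Small Representation}

\begin{lemma}\label{lem:dim}
Let $f$ be compatible. If $f^L$ has a secure scheme with total message length $B$ and error $\varepsilon<1/2$, then $\delta^L\leq2^{2B}/(1-2\varepsilon)^2$. In particular, $R(f)\geq\frac12\log\delta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ring} to $f^L$, with symbol set $\Sigma^L$. This function respects every relation that is listed or trivial in each coordinate. For $I\subseteq[L]$, let $h_I\in\Sigma^L$ equal $h$ on $I$ and $o$ elsewhere. Define
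\[
\Delta(s,m)=2^{-L}\sum_{I\subseteq[L]}(-1)^{|I|}\tr M_{h_I}.
\]

We first find $(s,m)$ for which $\Delta$ is not too small. The inputs $w^{h_I}$ have distinct outputs. Let $\psi$ equal $(-1)^{|I|}$ when the decoder returns the output of $w^{h_I}$, and $0$ when it returns none of these outputs. Under $w^{h_I}$, we have $(-1)^{|I|}\,\mathbb{E}\psi\geq1-2\varepsilon$. Averaging over $I$ and using (\ref{trace}) and $|\psi|\leq1$ gives
\[
1-2\varepsilon\leq\sum_s\Pr(s)\sum_m|\Delta(s,m)|.
\]
So we can fix $(s,m)$ with $|\Delta|\geq(1-2\varepsilon)2^{-B}$.

Let $E=M_{h_\emptyset}$. By (\ref{rel}), $E$ commutes with every $M_a$. Hence each generalized eigenspace $V_\lambda$ of $E$ over $\mathbb{C}$ is invariant under every $M_a$. Since $M_{h_I}^2=E^2$, each $M_{h_I}$ is nilpotent on $V_0$ and has trace zero there.

For $\lambda\neq0$, define $\rho(a)=M_aE^{-1}$ on $V_\lambda$. By (\ref{rel}), $\rho(a)\rho(b)=\rho(c)\rho(d)$ for every respected relation. Let $\rho_l(x)$ be the value of $\rho$ on the symbol with $x$ in coordinate $l$ and $o$ elsewhere. Each $\rho_l$ is a representation of $\Gamma$. The relations $xo=ox$ show that different $\rho_l$ commute and that $\rho(h_I)=\prod_{l\in I}\rho_l(h)$. So $V_\lambda$ is a representation of $\Gamma^L$, and
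\[
\Pi_\lambda=\prod_{l=1}^L\frac{1-\rho_l(h)}{2}
\]
is a projection. The operator $E-\lambda$ is nilpotent on $V_\lambda$ and commutes with $\Pi_\lambda$. Therefore
\begin{equation}\label{delta}
\Delta=\sum_{\lambda\neq0}\tr(E\,\Pi_\lambda)=\sum_{\lambda\neq0}\lambda\rank\Pi_\lambda.
\end{equation}

If $\Pi_\lambda\neq0$, it has nonzero trace on some composition factor of $V_\lambda$. That factor is an irreducible representation of $\Gamma^L$, hence a tensor product of $L$ irreducible representations of $\Gamma$. In none of them does $h$ act as the identity. Thus $\dim V_\lambda\geq\delta^L$.

Finally, write $E=A_1A_2A_3$ with Frobenius norms $\|A_j\|_F\leq1$, padding with zeros to make the factors square. Let $s_i(\cdot)$ denote singular values in decreasing order. The inequalities of Weyl and Horn \cite[Section 3.3]{HJ} imply that, for every $t>0$, the eigenvalues of $E$ satisfy $\sum_i|\lambda_i|^t\leq\sum_i\left(s_i(A_1)s_i(A_2)s_i(A_3)\right)^t$. Taking $t=2/3$ and applying H\"older's inequality gives
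\begin{equation}\label{schatten}
\sum_\lambda|\lambda|^{2/3}\dim V_\lambda\leq\left(\|A_1\|_F\|A_2\|_F\|A_3\|_F\right)^{2/3}\leq1.
\end{equation}
Let $\lambda^*$ have the largest modulus among the $\lambda\neq0$ with $\Pi_\lambda\neq0$. It exists because $\Delta\neq0$. By (\ref{delta}) and (\ref{schatten}), $|\Delta|\leq|\lambda^*|^{1/3}$. Using (\ref{schatten}) once more,
\[
\delta^L\leq\dim V_{\lambda^*}\leq|\lambda^*|^{-2/3}\leq|\Delta|^{-2}\leq\frac{2^{2B}}{(1-2\varepsilon)^2}.\qedhere
\]
\end{proof}

\subsection{Achievability: A Finite Quotient Gives a Scheme}

\begin{lemma}\label{lem:quot}
If $h\neq1$ in a finite quotient $Q$ of $\Gamma$, then some compatible function $f_Q$ on $(\Sigma\cup\{\bot\})^K$ is zero-error feasible.
\end{lemma}

\begin{proof}
By (C0), there is a path from $u_i$ to $u_{i+1}$ through key groups that avoid $\cC_i$. Join these $r$ paths into a closed walk. This gives users $v_1,\dots,v_z$ and key groups $\cG_1,\dots,\cG_z$ with $v_t,v_{t+1}\in\cG_t$, where indices are cyclic. Let $t_i$ be the position at which the $i$-th path starts, so that $v_{t_i}=u_i$.

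For an input $w$, let $x_{t_i}\in Q$ be the image of $w_{u_i}$, where $\bot$ has image $1$. Let $x_t=1$ at all other positions. Call step $t$ \emph{open} if some user in $\cG_t$ holds $\bot$. The value $f_Q(w)$ consists of the set of users that hold $\bot$, together with
\begin{itemize}
\item the products $x_{t+1}\cdots x_{t'}$ between cyclically consecutive open steps $t,t'$, if some step is open;
\item the conjugacy class of $x_1\cdots x_z$, if no step is open.
\end{itemize}
No input of $\cC_i$ opens a step on the $i$-th path. So in the definition of a respected relation, $f_Q$ depends on $(a,b)$ only through the product $ab\in Q$. Also $f_Q(w^h)\neq f_Q(w^o)$, since $h\neq1$ in $Q$. Thus $f_Q$ is compatible.

For each $t$, put an independent uniform $g_t\in Q$ in the key of $\cG_t$. User $v_t$ sends $y_t=g_{t-1}^{-1}x_tg_t$. Each user also says whether it holds $\bot$, and if so sends all the $g_t$ that it knows. Messages are padded to a fixed length.

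Between consecutive open steps, we have $y_{t+1}\cdots y_{t'}=g_t^{-1}x_{t+1}\cdots x_{t'}g_{t'}$. Given the opened $g_t$, the $y_t$ are uniform subject to these equations. If no step is open, $y_1\cdots y_z$ is a uniform conjugate of $x_1\cdots x_z$, and the $y_t$ are uniform given their product. Hence the messages determine $f_Q(w)$, and their law depends only on $f_Q(w)$.

For any $\cT$, the pair $(X_{\cU},Z_{\cT})$ is a function of the messages that would be sent if all users in $\cT$ held $\bot$. Its law therefore depends only on $f_Q(w_{\cU},\bot,\dots,\bot)$, which is one value of the residual function.
\end{proof}

\subsection{Completing the Proof}

\emph{Proof of statement 1.} Let $N=2^{n-2}-1$. Let $Q$ be the finite group generated by the Pauli matrices $\mathsf{X}_j,\mathsf{Z}_j$ on $N$ qubits. These are involutions that commute with each other, except that $\mathsf{X}_j\mathsf{Z}_j=-\mathsf{Z}_j\mathsf{X}_j$. Take $\Sigma=\{\pm1,\pm\mathsf{X}_j,\pm\mathsf{Z}_j\}$, $o=1$, $h=-1$, and list all relations $ab=cd$ that hold in $Q$. The alphabets of $f_Q$ have $4N+3<2^n$ symbols.

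The element $h$ is a central involution of $\Gamma$. If it does not act as the identity, its $-1$ eigenspace is nonzero and invariant. On that space, the $\mathsf{Z}_j$ have a joint eigenvector, and $\mathsf{X}_j$ flips only the eigenvalue of $\mathsf{Z}_j$. So all $2^N$ sign patterns occur and $\delta\geq2^N$. By Lemmas \ref{lem:dim} and \ref{lem:quot}, $R(f_Q)\geq N/2=2^{n-3}-1/2$.

\medskip
For the other statements we use two results from group theory. By Malcev's theorem \cite{Malcev}, every nonidentity element of a finitely generated complex matrix group survives in a finite quotient. Hence $\delta<\infty$ if and only if $h$ survives in a finite quotient of $\Gamma$. By Slobodskoi's theorem \cite{Slob} (see also \cite{BW}), no algorithm decides, for a finitely presented group $\Gamma_0$ and a word $g$, whether $g$ survives in a finite quotient.

It follows that finiteness of $\delta$ is undecidable. Given $(\Gamma_0,g)$, add a generator $t$, put $h=tgtg^{-1}$, and impose $t^2=h^2=1$ to obtain $\Gamma$. If $g$ is trivial in all finite quotients of $\Gamma_0$, then $h$ is trivial in all finite quotients of $\Gamma$. If $g$ survives in a finite quotient $Q_0$, then $h$ survives in the wreath product $\F^{Q_0}\rtimes Q_0$, where $t$ maps to the indicator vector of the identity. Adding symbols for $h$, for the prefixes of the defining words, and for inverses turns this into a presentation of our form.

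\emph{Proof of statement 2.} Suppose that $\beta$ exists. By Lemmas \ref{lem:dim} and \ref{lem:quot}, $\delta<\infty$ implies $\delta\leq2^{2\beta(|\Sigma|+1)}$. Whether there is a representation of a given dimension in which $h\neq1$ is a question about finitely many integer polynomial equations and inequations over $\mathbb{C}$, and is decidable. So finiteness of $\delta$ would be decidable, a contradiction.

\emph{Proof of statement 3.} Up to renaming outputs, there are finitely many compatible functions on $(\Sigma\cup\{\bot\})^K$, and they can be listed. If $\delta<\infty$, one of them is zero-error feasible by Lemma \ref{lem:quot}. If $\delta=\infty$, none of them is feasible by Lemma \ref{lem:dim}. An algorithm for either kind of feasibility would therefore decide finiteness of $\delta$.

\section{Conclusion}

We have characterized the groupwise key patterns and colluding families that allow every function to be computed with one message per user and perfect security. For every other pattern that supports the sum, feasibility of a given function is undecidable, and the optimal rate has no computable bound.

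Two questions remain. We do not know whether (C1) and (C2) always suffice for zero error; for symmetric keys, the unresolved range is $2\leq G\leq T$. Our schemes are also very long, and the optimal communication and key rates under (C1) and (C2) are not determined here.

\begin{thebibliography}{99}
\small
\bibitem{ZS} Y. Zhao and H. Sun, ``Secure summation: Capacity region, groupwise key, and feasibility,'' arXiv:2205.08458, 2022.
\bibitem{Wan} K. Wan, H. Sun, M. Ji, T. Mi, and G. Caire, ``The capacity region of information theoretic secure aggregation with uncoded groupwise keys,'' arXiv:2310.09889, 2023.
\bibitem{Yi} L. Yi, J. Zhu, K. Wan, and X. Tang, ``The capacity of information-theoretic secure aggregation in federated learning,'' arXiv:2606.07277, 2026.
\bibitem{Sun} H. Sun, ``The capacity of interactive secure summation,'' arXiv:2610.29954, 2026.
\bibitem{NIMPC} A. Beimel, A. Gabizon, Y. Ishai, E. Kushilevitz, S. Meldgaard, and A. Paskin-Cherniavsky, ``Non-interactive secure multiparty computation,'' in \emph{CRYPTO}, 2014.
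\bibitem{Dolev} D. Dolev, ``The Byzantine generals strike again,'' \emph{J. Algorithms}, vol. 3, 1982.
\bibitem{FKN} U. Feige, J. Kilian, and M. Naor, ``A minimal model for secure computation,'' in \emph{STOC}, 1994.
\bibitem{IK97} Y. Ishai and E. Kushilevitz, ``Private simultaneous messages protocols with applications,'' in \emph{ISTCS}, 1997.
\bibitem{BPP} M. Ball, V. Podolskii, and M. Prior, ``Quasipolynomial-size private simultaneous messages, improved PIR and LDC,'' arXiv:2612.15483, 2026.
\bibitem{HW} J. Holmgren and K. Wu, ``Improved lower bounds for decomposable randomized encoding,'' arXiv:2609.18020, 2026.
\bibitem{YO} M. Yoshida and S. Obana, ``On the (in)efficiency of non-interactive secure multiparty computation,'' \emph{Designs, Codes and Cryptography}, vol. 86, 2018.
\bibitem{HIJKSY} S. Halevi, Y. Ishai, A. Jain, I. Komargodski, A. Sahai, and E. Yogev, ``Non-interactive multiparty computation without correlated randomness,'' in \emph{ASIACRYPT}, 2017.
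\bibitem{BF} N. Bitansky and S. Freizeit, ``Robust additive randomized encodings from IO and pseudo-non-linear codes,'' in \emph{CRYPTO}, 2024.
\bibitem{HIKR} S. Halevi, Y. Ishai, E. Kushilevitz, and T. Rabin, ``Additive randomized encodings and their applications,'' in \emph{CRYPTO}, 2023.
\bibitem{BEGI} N. Bitansky, S. Erabelli, R. Garg, and Y. Ishai, ``Shuffling is universal: Statistical additive randomized encodings for all functions,'' Cryptology ePrint Archive, Paper 2025/1442.
\bibitem{FLM} M. J. Fischer, N. A. Lynch, and M. Merritt, ``Easy impossibility proofs for distributed consensus problems,'' \emph{Distributed Computing}, vol. 1, 1986.
\bibitem{IK00} Y. Ishai and E. Kushilevitz, ``Randomizing polynomials: A new representation with applications to round-efficient secure computation,'' in \emph{FOCS}, 2000.
\bibitem{IK02} Y. Ishai and E. Kushilevitz, ``Perfect constant-round secure computation via perfect randomizing polynomials,'' in \emph{ICALP}, 2002.
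\bibitem{CDI} R. Cramer, I. Damg{\aa}rd, and Y. Ishai, ``Share conversion, pseudorandom secret-sharing and applications to secure computation,'' in \emph{TCC}, 2005.
\bibitem{Kilian} J. Kilian, ``Founding cryptography on oblivious transfer,'' in \emph{STOC}, 1988.
\bibitem{Slofstra} W. Slofstra, ``The set of quantum correlations is not closed,'' \emph{Forum of Mathematics, Pi}, vol. 7, 2019.
\bibitem{HM} M. Hirt and U. Maurer, ``Player simulation and general adversary structures in perfect multiparty computation,'' \emph{J. Cryptology}, vol. 13, 2000.
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Topics in Matrix Analysis}. Cambridge University Press, 1991.
\bibitem{Malcev} A. I. Malcev, ``On isomorphic matrix representations of infinite groups,'' \emph{Mat. Sbornik}, vol. 8(50), 1940.
\bibitem{Slob} A. M. Slobodskoi, ``Unsolvability of the universal theory of finite groups,'' \emph{Algebra and Logic}, vol. 20, 1981.
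\bibitem{BW} M. R. Bridson and H. Wilton, ``The triviality problem for profinite completions,'' \emph{Inventiones Mathematicae}, vol. 202, 2015.
\end{thebibliography}

\end{document}
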